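\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Isometry}{\mathbf{Isometry}}
\newcommand{\Chan}{\mathbf{Chan}}
\newcommand{\catC}{\mathbf{C}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vot}{\mathbin{\overline{\otimes}}}
\newcommand{\Fh}{\widehat{F}}

\begin{document}

\title{Von Neumann algebras as a categorical completion}
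\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a universal property to the category of all von Neumann algebras and normal quantum channels. This extends a theorem of Huot and Staton from finite dimension to arbitrary dimension and type.

First, we show that channels are obtained from Hilbert spaces and isometries by freely adding hiding and quotients by symmetry groups. A colax functor on isometries extends to channels, essentially uniquely, if and only if it is completely additive. This condition is vacuous in finite dimension. The target category carries no topology or linear structure, and the proof rests on a bicommutant theorem for the stabilisers of its morphisms.

Second, we show that the Bures distance is the canonical metric induced on channels by the operator norm on isometries. For complete metric targets, the finite-dimensional isometries already determine the whole theory.
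\end{abstract}

\section{Introduction}

Huot and Staton~\cite{HS19} showed that finite-dimensional quantum theory, with its mixed states and classical data, is the free way of adding hiding to pure quantum theory. Continuous measurements, thermodynamic limits and quantum fields lie outside that theorem, because they call for general von Neumann algebras. In this paper we identify the completion that produces all of these algebras.

We prove the following results.
\begin{itemize}
\item From isometries of arbitrary Hilbert spaces we obtain all von Neumann algebras and normal channels, as a completion with hiding and quotients. This is the main theorem (Thm.~\ref{thm:main}), and it contains the finite-dimensional one (Cor.~\ref{cor:fd}).
\item In any completely additive model with hiding, the unitaries that a given morphism cannot detect form the unitary group of a von Neumann algebra (Thm.~\ref{thm:stab}).
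\item From the operator norm on isometries we obtain the Bures distance on channels (Thm.~\ref{thm:bures}). This answers a question raised in~\cite[\S VII]{HS19}.
\item With complete metrics, we obtain all von Neumann algebras from the finite-dimensional isometries alone (Thm.~\ref{thm:fdmetric}).
\end{itemize}
We begin informally, with hiding (\S\ref{sec:i-hiding}), symmetries (\S\ref{sec:i-sym}), bicommutants (\S\ref{sec:i-bic}) and distances (\S\ref{sec:i-met}).

\subsection{Hiding and measurement}\label{sec:i-hiding}

Isometries can be placed side by side with $\otimes$ and controlled with $\oplus$. A theory admits hiding when the unit of $\otimes$ is terminal, and its sum is then a coproduct $+$. A model of pure quantum theory in such a category $\catD$ is a \emph{colax functor} $F\colon\Isometry\to\catD$. It preserves $\otimes$ and comes with measurements $F(H\oplus K)\to FH+FK$. The theorem of~\cite{HS19} says that, in finite dimension, the universal model is the functor $\EE\colon\Isometry\to\Chan$ into quantum channels.

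In infinite dimension this statement fails. Hiding and coproducts never lead outside the finite direct sums of algebras $B(H)$, so they produce neither $L^\infty(\mathbb R)$ nor any factor of type II or III.

\subsection{Symmetries and quotients}\label{sec:i-sym}

The missing operation is to declare a group of symmetries unobservable. Categorically, this is the quotient $X\to X/G$ of an object by a group of automorphisms. A qubit modulo the phase flip is a classical bit. The space $L^2(\mathbb R)$ modulo the multiplications by $e^{itx}$ is the classical system $L^\infty(\mathbb R)$. For a discrete group $G$, the space $\ell^2(G)$ modulo right translations is the group von Neumann algebra.

We call $F$ \emph{completely additive} if a morphism that is blind to each of a family of mutually orthogonal sign flips is also blind to performing them all at once. For finite families this is automatic.

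\begin{theorem*}[\ref{thm:main}, paraphrased]
Let $\catD$ be a category with hiding and quotients, and let $F\colon\Isometry\to\catD$ be a colax functor. There is a functor $\Fh$ preserving tensor products, finite coproducts and quotients such that
\[
\begin{tikzcd}
\Isometry \ar[r,"\EE"] \ar[dr,"F"'] & \Chan \ar[d,dotted,"\Fh"]\\
& \catD
\end{tikzcd}
\]
commutes if and only if $F$ is completely additive. In that case $\Fh$ is unique up to a unique compatible isomorphism.
\end{theorem*}

Here $\Chan$ consists of all von Neumann algebras and normal channels. There are colax functors that are not completely additive (Prop.~\ref{prop:counter}), so the condition cannot be removed.

\subsection{Bicommutants without topology}\label{sec:i-bic}

The hypotheses on $\catD$ mention neither commutants nor limits of operators. Yet in $\Chan$ the quotient by a group $G$ of unitaries depends only on the bicommutant $G''$. The main task is to show that this happens in every model.

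\begin{theorem*}[\ref{thm:stab}, paraphrased]
If $F$ is completely additive and $f\colon FH\to X$ is invariant under a group $G$ of unitaries, then $f$ is invariant under every unitary in $G''$.
\end{theorem*}

Morphisms of $\catD$ cannot be subtracted, so linear algebra has to be carried out by circuits. We use two techniques from quantum algorithms: linear combinations of unitaries~\cite{CW12} and oblivious amplitude amplification~\cite{BCCKS14}. They show that the stabiliser of $f$ is the unitary group of a C*-algebra. Ancillas and complete additivity then force this algebra to be weakly closed.

\subsection{Distances between channels}\label{sec:i-met}

The topology on finite-dimensional channels was given a universal property in~\cite{HS19}, and the corresponding question for metrics was left open. We show that the answer is the Bures distance of Kretschmann, Schlingemann and Werner~\cite{KSW08}. When the hom-sets of $\catD$ are complete metric spaces, infinite-dimensional Hilbert spaces can be approximated by finite-dimensional ones. Complete additivity then becomes a consequence rather than an assumption.

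\medskip
\paragraph*{Summary}
Section~\ref{sec:prel} sets up the categories. Section~\ref{sec:stab} proves the bicommutant theorem, Section~\ref{sec:chan} the completion, and Section~\ref{sec:metric} its metric forms. Earlier work is discussed in Section~\ref{sec:context}.

\section{Categories with hiding as models of quantum theory}\label{sec:prel}

Throughout, `Hilbert space' has one of three meanings, fixed in advance: finite-dimensional, separable, or arbitrary. The proofs cover all three cases. We suppress the structural isomorphisms of monoidal categories and functors.

\subsection{Hiding and quotients}

\begin{definition}
A \emph{category with hiding} is a symmetric monoidal category whose unit is terminal and which has finite coproducts, preserved by each functor $Y\otimes-$. We write $!$ for morphisms into the unit and $[f,g]$ for copairings.
\end{definition}

These are the rig categories with terminal unit~\cite[\S II-A]{HS19}.

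\begin{definition}
Let $G$ be a group of automorphisms of $X$. A morphism $f\colon X\to Y$ is \emph{invariant} if $fg=f$ for all $g\in G$. A \emph{quotient} is an invariant morphism $q\colon X\to X/G$ through which every invariant morphism factors uniquely. A colimit is \emph{stable} if each functor $Y\otimes-$ preserves it. A category with hiding \emph{has quotients} if every group of automorphisms has a stable quotient.
\end{definition}

Quotients are epimorphisms. If $q$ and $q'$ are stable quotients by $G$ and $G'$, then $q\otimes q'$ is a stable quotient by $G\times G'$.

\subsection{Models of quantum theory}

A von Neumann algebra is a weakly closed unital $*$-algebra $M\subseteq B(H_M)$, where $H_M=0$ is allowed. We write $M'$ for its commutant, $\UU(M)$ for its unitary group, and $\UU(H)$ for $\UU(B(H))$. Besides the bicommutant and Kaplansky density theorems, we use four standard facts.
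\begin{enumerate}
\item[(F1)] $(M\vot N)'=M'\vot N'$ \cite[Thm.~IV.5.9]{Tak79}.
\item[(F2)] Every normal unital representation of $N$ is unitarily equivalent to a subrepresentation of $y\mapsto y\otimes1$ on some $H_N\otimes L$ \cite[Thm.~IV.5.5]{Tak79}.
\item[(F3)] Every normal unital completely positive map $N\to B(K)$ has the form $V^*\rho(-)V$, with $V$ an isometry and $\rho$ a normal unital representation \cite{Sti55}.
\item[(F4)] $M$ has a faithful normal representation, its \emph{standard form}, in which every $*$-automorphism is implemented by a unitary \cite{Haa75}. It is finite-dimensional, or separable, whenever $H_M$ is.
\end{enumerate}

\begin{definition}
$\Isometry$ is the category of Hilbert spaces and isometries, with $\otimes$ and $\oplus$. The category $\Chan$ has von Neumann algebras as objects. A morphism $\Phi\colon M\to N$, called a \emph{channel}, is a normal unital completely positive map $\Phi^\sharp\colon N\to M$. The tensor product of $\Chan$ is the spatial one, $\vot$.
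\end{definition}

\begin{lemma}
$\Chan$ is a category with hiding and quotients. The quotient of $M$ by $G$ is the channel $M\to M^G$ dual to the inclusion of the fixed-point algebra.
\end{lemma}

\begin{proof}
The unit $\CC$ is terminal, and direct sums are coproducts that distribute over $\vot$. Automorphisms in $\Chan$ are $*$-automorphisms, by the Schwarz inequality. A channel $\Phi$ out of $M$ is invariant exactly when $\Phi^\sharp$ takes values in $M^G$, which identifies the quotient.

For stability, put $M$ in standard form and let $S$ be a set of unitaries implementing $G$. The fixed points of $G$ in $N\vot M$ form the commutant of $(N'\otimes1)\cup(1\otimes(M'\cup S))$. Since $(M'\cup S)'=M^G$, this commutant is $N\vot M^G$ by (F1).
\end{proof}

\subsection{Colax functors}

\begin{definition}
Let $\catD$ be a category with hiding. A \emph{colax functor} $F\colon\Isometry\to\catD$ is a strong symmetric monoidal functor for $\otimes$, with $F0$ initial, together with a natural transformation $\psi_{H,K}\colon F(H\oplus K)\to FH+FK$ such that:
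\begin{enumerate}
\item[(C1)] if $\iota_1,\iota_2$ are the inclusions of the summands, then $\psi\circ F\iota_1$ and $\psi\circ F\iota_2$ are the coproduct injections;
\item[(C2)] $\psi_{L\otimes H,L\otimes K}=FL\otimes\psi_{H,K}$, modulo distributivity.
\end{enumerate}
\end{definition}

The colax bipermutative functors of~\cite{HS19} satisfy these axioms: (C1) comes from naturality and the unit law, and (C2) is their distributivity square. The basic example is $\EE\colon\Isometry\to\Chan$, with $\EE H=B(H)$ and $(\EE V)^\sharp=V^*(-)V$. Its measurement $\varphi$ is dual to the block-diagonal inclusion $B(H)\oplus B(K)\subseteq B(H\oplus K)$.

\begin{notation}
For $f\colon FH\to X$, let
\[
\Gamma(f)=\{u\in\UU(H): f\circ Fu=f\}
\qquad\text{and}\qquad
f_L=f\otimes{!}\colon F(H\otimes L)\to X .
\]
So $\Gamma(f)$ is the stabiliser group of $f$, and $f_L$ discards an ancilla $L$ and applies $f$. For a unit vector $\xi\in L$, let $J_\xi\colon H\to H\otimes L$ be the isometry $\eta\mapsto\eta\otimes\xi$.
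\end{notation}

We have $(f_L)_{L'}=f_{L\otimes L'}$. Terminality of the unit and (C2) give
\begin{align}
f_{L'}\circ F(1\otimes j)&=f_L\qquad\text{for every isometry }j\colon L\to L',\label{eq:anc}\\
f_{L_1\oplus L_2}&=[f_{L_1},f_{L_2}]\circ\psi_{H\otimes L_1,H\otimes L_2}.\label{eq:meas}
\end{align}

\begin{definition}
$F$ is \emph{completely additive} if, for every $f\colon FH\to X$ and every family $(p_i)_{i\in I}$ of mutually orthogonal projections on $H$,
\[
1-2p_i\in\Gamma(f)\ \text{ for all } i\qquad\Longrightarrow\qquad 1-2\textstyle\sum_ip_i\in\Gamma(f).
\]
\end{definition}

\begin{remark}\label{rem:add}
For finite $I_0\subseteq I$ we have $1-2\sum_{i\in I_0}p_i=\prod_{i\in I_0}(1-2p_i)$. So complete additivity is automatic in finite dimension. In general, put $p=\sum_ip_i$. The finite product agrees with $1-2p$ on $\ker p+\sum_{i\in I_0}p_iH$, and these subspaces have dense union. Hence $F$ is completely additive if it preserves directed colimits of isometries. The finite products also converge strongly to $1-2p$. Hence $F$ is completely additive if $\catD$ is enriched in Hausdorff spaces and $F$ is continuous for the strong operator topology.
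\end{remark}

\section{Stabilisers as von Neumann algebras}\label{sec:stab}

In this section $\catD$ is a category with hiding, $F$ is a completely additive colax functor, and $f\colon FH\to X$ is arbitrary. Each lemma, once proved, applies to $f_L$ as well as to $f$. Ancillas and families are finite in the finite-dimensional case.

\subsection{Controlled unitaries}

\begin{lemma}\label{lem:control}
\begin{enumerate}
\item[(a)] $\Gamma(f_L)$ contains $\Gamma(f)\otimes1$ and $1\otimes\UU(L)$.
\item[(b)] If $w\in\Gamma(f_L)$, $u\in\UU(H)$ and $wJ_\xi=J_\xi u$, then $u\in\Gamma(f)$.
\item[(c)] If $w_k\in\Gamma(f_{L_k})$ for countably many $k$, and $L=\bigoplus_kL_k$, then $\bigoplus_kw_k\in\Gamma(f_L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from monoidality and~\eqref{eq:anc}. For (b), equation~\eqref{eq:anc} gives $f_L\circ FJ_\xi=f$, and so
\[
f\circ Fu=f_L\circ F(J_\xi u)=f_L\circ Fw\circ FJ_\xi=f.
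\]
For two summands, and hence for finitely many, (c) follows from~\eqref{eq:meas} and the naturality of $\psi$.

For an infinite family, adjoin a qubit and let $\sigma$ be its not gate. By (a) and the finite case, the self-adjoint unitary
\[
r_k=(w_k\oplus1)\,\sigma\,(w_k\oplus1)^*=\begin{pmatrix}0&w_k\\ w_k^*&0\end{pmatrix}
\]
lies in $\Gamma(f_{L_k\otimes\CC^2})$. Extend it by the identity to $H\otimes L\otimes\CC^2$. By the finite case again, the extension lies in $\Gamma(f_{L\otimes\CC^2})$. These extensions have the form $1-2p_k$ with mutually orthogonal projections $p_k$. Complete additivity gives $r=\bigoplus_kr_k\in\Gamma(f_{L\otimes\CC^2})$. Writing $w=\bigoplus_kw_k$, we have $r\sigma=w\oplus w^*$. Now apply (b) to $f_L$.
\end{proof}

\subsection{Block encodings}

\begin{definition}
Let $\cB(f)\subseteq B(H)$ be the set of operators $J_\xi^*wJ_\xi$, where $L$ is a Hilbert space, $\xi\in L$ is a unit vector and $w\in\Gamma(f_L)$. Let $\cA(f)=\bigcup_{t>0}t\,\cB(f)$.
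\end{definition}

\begin{lemma}\label{lem:lcu}
$\cB(f)$ contains $\Gamma(f)$ and the scalars of modulus at most $1$. It is closed under adjoints, products and countable convex combinations. Hence $\cA(f)$ is a unital $*$-algebra.
\end{lemma}

\begin{proof}
Taking $L=\CC$ gives $\Gamma(f)$, and taking $w\in1\otimes\UU(\CC^2)$ gives the scalars. For adjoints, replace $w$ by $w^*$.

Let $b_k=J_{\xi_k}^*w_kJ_{\xi_k}$ with $w_k\in\Gamma(f_{L_k})$. Let $w_1$ and $w_2$ act on $H\otimes L_1\otimes L_2$, each as the identity on the other ancilla. Both lie in $\Gamma(f_{L_1\otimes L_2})$ by Lemma~\ref{lem:control}(a) and symmetry, and
\[
b_1b_2=J_{\xi_1\otimes\xi_2}^*\,w_1w_2\,J_{\xi_1\otimes\xi_2}.
\]
Finally, if $t_k\ge0$ and $\sum_kt_k=1$, then $\sum_kt_kb_k=J_\xi^*(\bigoplus_kw_k)J_\xi$ for $\xi=\bigoplus_k\sqrt{t_k}\,\xi_k$. This lies in $\cB(f)$ by Lemma~\ref{lem:control}(c).
\end{proof}

The next lemma removes the normalising factor. Its proof is the exact form of oblivious amplitude amplification~\cite{BCCKS14}.

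\begin{lemma}\label{lem:oaa}
The unitaries in $\cA(f)$ are exactly the elements of $\Gamma(f)$.
\end{lemma}

\begin{proof}
Let $u\in\cA(f)$ be unitary. Then $tu\in\cB(f)$ for all small $t>0$. So for some $m\ge1$ and $\theta=\pi/(4m+2)$ there are $w\in\Gamma(f_L)$ and $J=J_\xi$ with $J^*wJ=(\sin\theta)u$. Thus
\[
wJ=(\cos\theta)\,Y+(\sin\theta)\,Ju,\qquad Y=(1-JJ^*)wJ/\cos\theta,
\]
where $Y$ is an isometry and $J^*Y=0$. Let $Z\colon H\otimes\CC^2\to H\otimes L$ be the isometry with components $Y$ and $Ju$. Put $v_t=(\cos t,\sin t)\in\CC^2$ and $\tau_t=2v_tv_t^*-1$, so that $wJ=ZJ_{v_\theta}$.

The unitary $R=1-2JJ^*$ lies in $1\otimes\UU(L)$. Hence $R$ and $S=-wRw^*=2(wJ)(wJ)^*-1$ lie in $\Gamma(f_L)$. They satisfy
\[
RZ=Z(1\otimes\tau_0),\qquad SZ=Z(1\otimes\tau_\theta).
\]
Since $\tau_\theta\tau_0$ is the rotation by $2\theta$ and $(2m+1)\theta=\pi/2$, we get $(SR)^mwJ=ZJ_{v_{\pi/2}}=Ju$. By Lemma~\ref{lem:control}(b), $u\in\Gamma(f)$. The reverse inclusion is part of Lemma~\ref{lem:lcu}.
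\end{proof}

In the finite-dimensional case $\cA(f)$ is already a von Neumann algebra. Until Theorem~\ref{thm:stab} we therefore assume that $\ell^2$ is available as an ancilla.

\begin{lemma}\label{lem:cstar}
$\cA(f)$ is a C*-algebra.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lcu}, if $b_k\in\cB(f)$ and $\sum_k|c_k|\le C<\infty$, then $\sum_kc_kb_k\in C\,\cB(f)$. Let $a\in\cA(f)$ be self-adjoint and let $s$ be real. The exponential series shows that $e^{isa}\in\cA(f)$. By Lemma~\ref{lem:oaa}, $e^{isa}\in\Gamma(f)\subseteq\cB(f)$, and so $\sin(sa)\in\cB(f)$.

The Fourier series of the triangle wave reads
\[
x=\frac8{\pi^2}\sum_{n\ge0}\frac{(-1)^n}{(2n+1)^2}\sin\frac{(2n+1)\pi x}{2}\qquad(|x|\le1),
\]
and the absolute values of its coefficients sum to $1$. Hence every self-adjoint contraction in $\cA(f)$ lies in $\cB(f)$. A self-adjoint element of the norm closure of $\cA(f)$ is a sum $\sum_ka_k$ of self-adjoint $a_k\in\cA(f)$ with $\sum_k\|a_k\|<\infty$. It therefore lies in $\cA(f)$.
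\end{proof}

\subsection{Weak closure}

A unital C*-algebra is spanned by its unitaries. So Lemmas~\ref{lem:control}(a), \ref{lem:oaa} and~\ref{lem:cstar}, with the definition of $\cB(f)$, give
\begin{equation}\label{eq:amp}
\cA(f)\otimes1\subseteq\cA(f_L),\qquad 1\otimes B(L)\subseteq\cA(f_L),\qquad J_\xi^*\cA(f_L)J_\xi\subseteq\cA(f).
\end{equation}
A projection $p$ lies in $\cA(f)$ exactly when $1-2p\in\Gamma(f)$. By complete additivity, $\cA(f)$ is closed under sums of mutually orthogonal projections.

In the next two proofs $L=\ell^2$ has basis $e_0,e_1,\dots$ and matrix units $e_{mn}$, and $J=J_{e_0}$.

\begin{lemma}\label{lem:lattice}
$\cA(f)$ contains the range projections of its elements, and all joins and meets of its projections, computed in $B(H)$.
\end{lemma}

\begin{proof}
Since $x$ and $xx^*$ have the same range projection, it is enough to treat $a\in\cA(f)$ with $0\le a\le1$. Choose continuous functions $g_n\colon[0,1]\to[0,1]$, for $n\ge1$, such that $\sum_ng_n$ is the indicator function of $(0,1]$ and $g_ng_m=0$ when $|n-m|>1$. Tent functions with peaks at $1/n$ will do. Define isometries $H\to H\otimes L$ by
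\[
V_n=J_{e_0}\,g_n(a)^{1/2}+J_{e_n}\,(1-g_n(a))^{1/2}.
\]
The projections $P_n=V_nV_n^*$ lie in $\cA(f_L)$ by~\eqref{eq:amp}. For $n\ne m$ we have $V_n^*V_m=(g_ng_m)^{1/2}(a)$. So the $P_n$ with $n$ even are mutually orthogonal, and so are those with $n$ odd. The strong sum $\sum_nP_n$ therefore lies in $\cA(f_L)$. Its compression $J^*(\sum_nP_n)J=\sum_ng_n(a)$ lies in $\cA(f)$, and it is the range projection of $a$.

Now let $s$ be the join of projections $s_i\in\cA(f)$. Take a maximal orthogonal family of non-zero projections of $\cA(f)$ below $s$, and let $p\in\cA(f)$ be its sum. If $p\ne s$, then some $(1-p)s_i$ is non-zero. Its range projection lies in $\cA(f)$ and below $s-p$, which contradicts maximality. So $s\in\cA(f)$. Meets follow by taking complements.
\end{proof}

The final step adapts the separation argument used by Kadison~\cite{Kad56} and Pedersen~\cite{Ped72} in their criteria for weak closure.

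\begin{theorem}\label{thm:stab}
For every $f\colon FH\to X$, the algebra $\cA(f)$ is a von Neumann algebra with unitary group $\Gamma(f)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:oaa} and~\ref{lem:cstar}, it suffices to show that every projection $s\in\cA(f)''$ lies in $\cA(f)$. Fix $\xi\in sH$ and $\eta\in(1-s)H$. By Kaplansky density, applied to $1-s$, there are self-adjoint $a_n\in\cA(f)$, for $n\ge1$, with
\[
\|a_n\xi\|\le2^{-n},\qquad\|a_n\eta-\eta\|\le2^{-n}.
\]
The operators $1\otimes e_{0n}-a_n\otimes e_{00}$ lie in $\cA(f_L)$. By Lemma~\ref{lem:lattice}, so does the projection $P$ onto the intersection of their kernels. This intersection consists of the vectors $(\zeta,a_1\zeta,a_2\zeta,\dots)$ with $\zeta$ in
\[
\Delta=\{\zeta\in H:\textstyle\sum_n\|a_n\zeta\|^2<\infty\}.
\]
The projection $s_{\xi,\eta}$ onto the closure of $\Delta$ is the range projection of $J^*PJ$. Hence it lies in $\cA(f)$.

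We have $\xi\in\Delta$. For every $\zeta\in\Delta$,
\[
\langle\zeta,\eta\rangle=\lim_n\langle\zeta,a_n\eta\rangle=\lim_n\langle a_n\zeta,\eta\rangle=0.
\]
So $s_{\xi,\eta}$ fixes $\xi$ and annihilates $\eta$. The meet $\bigwedge_\eta s_{\xi,\eta}$ thus fixes $\xi$ and lies below $s$. It follows that $s=\bigvee_\xi\bigwedge_\eta s_{\xi,\eta}$, which is in $\cA(f)$ by Lemma~\ref{lem:lattice}.
\end{proof}

\begin{corollary}\label{cor:bic}
Let $S\subseteq\UU(H)$ and $M=S'$. Then $S\subseteq\Gamma(f)$ if and only if $\UU(M')\subseteq\Gamma(f)$. In that case $\Gamma(f_L)$ contains every unitary that commutes with $M\otimes1$.
\end{corollary}

\begin{proof}
$M'$ is the von Neumann algebra generated by $S$, and $(M\otimes1)'$ is generated by $S\otimes1$ and $1\otimes\UU(L)$. Apply Theorem~\ref{thm:stab} to $f$ and to $f_L$.
\end{proof}

\section{Quantum channels}\label{sec:chan}

We now prove the main theorem. Stinespring's theorem reduces channels to isometries, and Corollary~\ref{cor:bic} shows that the choices involved are invisible in every model.

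\subsection{Dilations}

\begin{definition}
A \emph{dilation} of a channel $\Phi\colon M\to N$ is an isometry $V\colon H_M\to H_N\otimes L$ such that $\Phi^\sharp(y)=V^*(y\otimes1)V$ for all $y\in N$.
\end{definition}

Let $\pi_M\colon\EE H_M\to M$ be the channel dual to the inclusion $M\subseteq B(H_M)$. It is the quotient of $\EE H_M$ by $\UU(M')$. An isometry $V$ is a dilation of $\Phi$ exactly when
\begin{equation}\label{eq:dil}
\Phi\circ\pi_M=(\pi_N\otimes{!})\circ\EE V.
\end{equation}
The following lemma is standard.

\begin{lemma}\label{lem:dil}
Every channel $\Phi\colon M\to N$ has a dilation. Let $V$ and $W$ be dilations of $\Phi$ with ancillas $L$ and $L'$, and regard both as maps into $H_N\otimes(L\oplus L')$. Then $W=wV$ for some unitary $w$ commuting with $N\otimes1$.
\end{lemma}

\begin{proof}
Existence follows from (F2) and (F3). The ancilla can be cut down to the closed span of the vectors $(\eta^*\otimes1)V\zeta$, with $\eta\in H_N$ and $\zeta\in H_M$. This span is finite-dimensional, or separable, if $H_M$ and $H_N$ are.

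The rule $(y\otimes1)V\zeta\mapsto(y\otimes1)W\zeta$ preserves inner products. It extends to a partial isometry $v$ commuting with $N\otimes1$, whose initial and final spaces are orthogonal. Take $w=v+v^*+1-v^*v-vv^*$.
\end{proof}

If $V$ dilates $\Phi$ and $W$ dilates $\Psi$, then $(W\otimes1)V$ dilates $\Psi\circ\Phi$ whenever the composite is defined. After reordering the factors, $V\otimes W$ dilates $\Phi\otimes\Psi$.

\subsection{Completion of $\Isometry$}

\begin{definition}
An \emph{interpretation} is a strong symmetric monoidal functor $T\colon\Chan\to\catD$ that preserves finite coproducts and quotients. Its \emph{restriction} is the colax functor $T\EE$, with measurement $T\varphi$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\catD$ be a category with hiding and quotients.
\begin{enumerate}
\item[(i)] The restriction of every interpretation is completely additive.
\item[(ii)] Every completely additive colax functor $F\colon\Isometry\to\catD$ is the restriction of an interpretation $\Fh$.
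\item[(iii)] For interpretations $T$ and $T'$, every monoidal natural transformation $T\EE\to T'\EE$ extends uniquely to a monoidal natural transformation $T\to T'$.
\end{enumerate}
Thus restriction along $\EE$ is an equivalence between interpretations of $\Chan$ and completely additive colax functors on $\Isometry$.
\end{theorem}

\begin{proof}
\underline{Necessity}: let $f\colon T\EE H\to X$ be invariant under each $1-2p_i$, and let $M$ be the commutant of the $p_i$. The channel $\pi_M$ is the quotient of $\EE H$ by the group generated by the $1-2p_i$. So $f$ factors through $T\pi_M$. But $\pi_M$ is also invariant under $1-2\sum_ip_i$, which lies in $M'$. This proves (i).

\smallskip
\underline{Existence}: let $q_M\colon FH_M\to\Fh M$ be the quotient of $FH_M$ by $\UU(M')$. Scalars act trivially on $FH$ because the unit is terminal, so for $M=B(H)$ we take $q_M$ to be the identity.

Let $V$ be a dilation of $\Phi\colon M\to N$. The morphism $(q_N)_L\circ FV$ does not depend on the choice of $V$. Indeed, enlarging the ancilla does not change it, by~\eqref{eq:anc}, and the unitary $w$ of Lemma~\ref{lem:dil} stabilises $(q_N)_{L\oplus L'}$ by Corollary~\ref{cor:bic}. For $u\in\UU(M')$, the isometry $Vu$ is another dilation of $\Phi$. So the morphism is $\UU(M')$-invariant, and there is a unique $\Fh\Phi$ with
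\begin{equation}\label{eq:def}
\Fh\Phi\circ q_M=(q_N)_L\circ FV .
\end{equation}
If $W$ dilates $\Psi\colon N\to P$ with ancilla $L'$, then
\[
\Fh\Psi\circ\Fh\Phi\circ q_M=\big((q_P)_{L'}\circ FW\big)_L\circ FV=(q_P)_{L'\otimes L}\circ F\big((W\otimes1)V\big)=\Fh(\Psi\circ\Phi)\circ q_M .
\]
Identities are dilated by identities. Hence $\Fh$ is a functor, with $\Fh\EE=F$ and $\Fh\pi_M=q_M$.

\smallskip
\underline{Tensor products}: by stability, $q_M\otimes q_N$ is the quotient of $F(H_M\otimes H_N)$ by $\UU(M')\times\UU(N')$. By (F1) and Corollary~\ref{cor:bic}, this group has the same invariant morphisms as $\UU((M\vot N)')$. So there is a unique isomorphism $\Fh M\otimes\Fh N\to\Fh(M\vot N)$ carrying $q_M\otimes q_N$ to $q_{M\vot N}$.

Naturality and the coherence axioms can be checked after precomposing with tensor products of the $q$'s, which are epimorphisms. Naturality then follows from~\eqref{eq:def}, since the tensor product of dilations is a dilation. Coherence follows from that of $F$, since the structural isomorphisms of $\Chan$ are dilated by those of $\Isometry$.

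\smallskip
\underline{Coproducts}: $\Fh0=F0$ is initial. Put $H=H_M\oplus H_N$ and $q=q_{M\oplus N}$. The injections $i_1,i_2$ into $M\oplus N$ are dilated by $\iota_1,\iota_2$, so
\[
\Fh i_1\circ q_M=q\circ F\iota_1,\qquad\Fh i_2\circ q_N=q\circ F\iota_2 .
\]
Let $f\colon\Fh M\to X$ and $g\colon\Fh N\to X$. By naturality of $\psi$, the morphism $[fq_M,gq_N]\circ\psi$ is invariant under $\UU(M')\times\UU(N')=\UU((M\oplus N)')$. It therefore equals $hq$ for some $h$. By (C1), $h\circ\Fh i_1=f$ and $h\circ\Fh i_2=g$.

To see that $h$ is unique, observe that $\iota_1\oplus\iota_2\colon H\to H\oplus H=H\otimes\CC^2$ dilates the identity of $M\oplus N$. By~\eqref{eq:def}, \eqref{eq:meas} and naturality,
\begin{equation}\label{eq:coprod}
q=[q,q]\circ\psi\circ F(\iota_1\oplus\iota_2)=[\Fh i_1\circ q_M,\ \Fh i_2\circ q_N]\circ\psi .
\end{equation}
So any $h$ is determined by $h\circ\Fh i_1$ and $h\circ\Fh i_2$. When $M=B(H_M)$ and $N=B(H_N)$ we have $\varphi=\pi_{M\oplus N}$, and~\eqref{eq:coprod} identifies $\Fh\varphi$ with $\psi$.

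\smallskip
\underline{Quotients}: let $G$ be a group of automorphisms of $M$. Replacing $M$ by an isomorphic object, we may assume that it is in standard form. By (F4), each $\alpha\in G$ is dilated by a unitary $u_\alpha$ on $H_M$, so $\Fh\alpha\circ q_M=q_M\circ Fu_\alpha$. Hence precomposition with $q_M$ identifies the $G$-invariant morphisms out of $\Fh M$ with the morphisms out of $FH_M$ that are invariant under
\[
S=\UU(M')\cup\{u_\alpha:\alpha\in G\}.
\]
Since $S'=M^G$, Corollary~\ref{cor:bic} says that these are the morphisms that factor, necessarily uniquely, through $q_{M^G}$. The quotient channel $\kappa\colon M\to M^G$ is dilated by the identity, so $\Fh\kappa\circ q_M=q_{M^G}$. Thus $\Fh\kappa$ is a quotient by $G$. This completes (ii).

\smallskip
\underline{Uniqueness}: let $\theta\colon T\EE\to T'\EE$ be monoidal and natural. The morphism $T'\pi_M\circ\theta_{H_M}$ is $\UU(M')$-invariant and $T\pi_M$ is a quotient. So there is a unique $\widehat\theta_M$ with
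\[
\widehat\theta_M\circ T\pi_M=T'\pi_M\circ\theta_{H_M},
\]
and any natural extension of $\theta$ must satisfy this equation. If $V$ dilates $\Phi\colon M\to N$, then~\eqref{eq:dil} gives
\[
\widehat\theta_N\circ T\Phi\circ T\pi_M=(T'\pi_N\otimes{!})\circ\theta_{H_N\otimes L}\circ T\EE V=T'\Phi\circ T'\pi_M\circ\theta_{H_M}=T'\Phi\circ\widehat\theta_M\circ T\pi_M .
\]
So $\widehat\theta$ is natural. It is monoidal because $\theta$ is monoidal and $T\pi_M\otimes T\pi_N$ is an epimorphism. This proves (iii).
\end{proof}

\subsection{The role of the hypotheses}

For a category with hiding $\catC$, let $\widetilde\catC$ be the category of presheaves on $\catC$ that send finite coproducts to products, with values in a sufficiently large universe. By distributivity, this class of presheaves is closed under $X\mapsto X(A\otimes-)$. Day's reflection theorem~\cite{Day72} therefore makes $\widetilde\catC$ a cocomplete symmetric monoidal closed category. The Yoneda embedding $\mathsf y\colon\catC\to\widetilde\catC$ is strong symmetric monoidal and preserves finite coproducts and the terminal object. In particular, $\widetilde\catC$ has hiding and quotients.

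We first recover the main theorem of~\cite{HS19}, with strong functors in place of strict ones.

\begin{corollary}\label{cor:fd}
In the finite-dimensional case, every colax functor $F$ into a category with hiding $\catD$ extends to a strong symmetric monoidal functor $\Chan\to\catD$ preserving finite coproducts. The extension is unique up to a unique compatible isomorphism.
\end{corollary}

\begin{proof}
By Remark~\ref{rem:add}, Theorem~\ref{thm:main} applies to $\mathsf yF$. Every object of $\Chan$ is a finite coproduct of objects $\EE H$, so the resulting interpretation lands in the essential image of $\mathsf y$.

A monoidal natural isomorphism between the restrictions of two extensions is natural for all channels between objects $\EE H$, by~\eqref{eq:dil}. Each $\pi_M$ is split by a conditional expectation, so every object is a retract of some $\EE H$. The isomorphism extends uniquely to these retracts.
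\end{proof}

In infinite dimension, neither of the two new ingredients can be omitted.

\begin{proposition}\label{prop:counter}
In the separable and arbitrary cases, there is a colax functor into a category with hiding and quotients that is not the restriction of any interpretation.
\end{proposition}

\begin{proof}
Take $F=\mathsf y\EE\colon\Isometry\to\widetilde\Chan$. The biduals $X(M)=M^{**}$, with $X(\Phi)=(\Phi^\sharp)^{**}$, form an object of $\widetilde\Chan$. By the Yoneda lemma, morphisms $FH\to X$ are elements $x\in B(H)^{**}$, and precomposition with $Fu$ sends $x$ to $u^*xu$.

Let $H=\ell^2(\mathbb Z)$, let $s$ be the shift, and let $p_n$ be the projection onto the $2n$-th basis vector. Let $z\in B(H)^{**}$ be the central projection complementary to the support of the ideal of compact operators. Then $x=zs$ is non-zero. Since $zp_n=0$, it is invariant under every $1-2p_n$. But $1-2\sum_np_n$ anticommutes with $s$, and so sends $x$ to $-x$. Hence $F$ is not completely additive, and Theorem~\ref{thm:main}(i) applies.
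\end{proof}

\begin{remark}
The algebras isomorphic to finite direct sums of algebras $B(H)$ form a full subcategory with hiding, through which $\EE$ factors. If $\Chan$ were the completion without quotients, its identity functor would factor through this subcategory up to isomorphism. This is false, as $\ell^\infty$ shows.
\end{remark}

\section{Completion as metrically enriched categories}\label{sec:metric}

We now equip the hom-sets with distances. A function is \emph{short} if it does not increase distances, and a functor is short if it is short on each hom-set. The hom-sets of $\Isometry$ carry the operator norm metric.

\subsection{The Bures distance}

\begin{definition}
A category with hiding is \emph{metric} if its hom-sets are metric spaces and all the maps $f\circ-$, $-\circ f$ and $f\otimes-$ are short. A colimit with cocone $(c_i)$ is \emph{metric} if $d(f,g)=\sup_id(fc_i,gc_i)$ for all parallel $f,g$ out of it. In particular, a quotient $q$ is metric if $d(f,g)=d(fq,gq)$.
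\end{definition}

\begin{definition}[\cite{KSW08}]
The \emph{Bures distance} between parallel channels is $\beta(\Phi,\Psi)=\inf\|V-W\|$, where $V$ and $W$ range over dilations of $\Phi$ and $\Psi$ with a common ancilla.
\end{definition}

That $\beta$ is a metric is shown in~\cite{KSW08}. We include the argument along with the other properties that we need.

\begin{lemma}\label{lem:bures}
With $\beta$, the category $\Chan$ is metric, its hom-sets are complete, its quotients are metric, and $\EE$ is short. Each $\EE H$ is the stable metric colimit of the objects $\EE K$, where $K$ ranges over the finite-dimensional subspaces of $H$.
\end{lemma}

\begin{proof}
We have $\|\Phi^\sharp-\Psi^\sharp\|\le2\beta(\Phi,\Psi)$, so $\beta$ separates channels. Suppose that $(V,W)$ dilates $(\Phi,\Psi)$ and $(W',Z)$ dilates $(\Psi,\Xi)$. After enlarging the ancilla, Lemma~\ref{lem:dil} gives $w$ with $wW'=W$. Then $wZ$ dilates $\Xi$, and $\|V-wZ\|\le\|V-W\|+\|W'-Z\|$. This is the triangle inequality.

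Composition and tensoring are short by the formulas that follow Lemma~\ref{lem:dil}. The functor $\EE$ is short because $V$ dilates $\EE V$. For a quotient $\kappa\colon M\to M^G$, the channels $\Phi$ and $\Phi\circ\kappa$ have the same dilations, so $\kappa$ is metric.

Next we show that $\beta$ is lower semicontinuous. Let $\Phi_i,\Psi_i,\Phi,\Psi\colon M\to N$ be channels with $\Phi_i^\sharp\to\Phi^\sharp$ and $\Psi_i^\sharp\to\Psi^\sharp$ pointwise in the weak operator topology. Suppose that $\beta(\Phi_i,\Psi_i)<r$, and choose dilations with $\|V_i-W_i\|<r$. Their ultraproduct, along an ultrafilter refining the net, consists of a representation $\rho$ of $N$ and isometries $V,W$ with
\[
V^*\rho(-)V=\Phi^\sharp,\qquad W^*\rho(-)W=\Psi^\sharp,\qquad\|V-W\|\le r.
\]
Since $\Phi^\sharp$ and $\Psi^\sharp$ are normal, so is the subrepresentation generated by the ranges of $V$ and $W$. By (F2), and cutting down the ancilla as before, $\beta(\Phi,\Psi)\le r$.

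If $(\Phi_n)$ is Cauchy for $\beta$, then $(\Phi_n^\sharp)$ converges in norm to a normal unital completely positive map. By lower semicontinuity the convergence also holds for $\beta$.

Finally, a cocone $\Phi_K\colon M\otimes\EE K\to N$ is a family of maps $N\to M\vot B(K)$ that is compatible with compression. It consists of the compressions of a unique unital completely positive map $\Phi^\sharp\colon N\to M\vot B(H)$. This map is normal, because its composites with a norm-dense set of normal functionals are normal. So the colimit exists and is stable. For $K\ne0$, define $R_K\colon\EE H\to\EE K$ by $R_K^\sharp(x)=x\oplus\omega_K(x)1_{K^\perp}$, where $\omega_K$ is any state. For channels $\Phi,\Psi$ out of $\EE H$, with restrictions $\Phi_K,\Psi_K$, we have $(\Phi_K\circ R_K)^\sharp\to\Phi^\sharp$ pointwise weakly, and likewise for $\Psi$. Lower semicontinuity gives $\beta(\Phi,\Psi)\le\sup_K\beta(\Phi_K,\Psi_K)$. The reverse inequality holds because composition is short.
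\end{proof}

\subsection{Metric completion of $\Isometry$}

\begin{theorem}\label{thm:bures}
Let $\catD$ be a metric category with hiding and metric quotients. An interpretation $T\colon\Chan\to\catD$ is short for $\beta$ if and only if $T\EE$ is short. Hence $\beta$ is the largest metric on channels for which $\Chan$ is metric, its quotients are metric, and $\EE$ is short.

In the finite-dimensional case, both statements hold for the extensions of Corollary~\ref{cor:fd}, with no assumption on quotients.
\end{theorem}

\begin{proof}
If $T$ is short then so is $T\EE$. Conversely, suppose that $T\EE$ is short, and let $V,W$ dilate $\Phi,\Psi\colon M\to N$ with a common ancilla. Since $T\pi_M$ is a metric quotient, \eqref{eq:dil} gives
\[
d(T\Phi,T\Psi)=d\big((T\pi_N\otimes{!})\circ T\EE V,\ (T\pi_N\otimes{!})\circ T\EE W\big)\le\|V-W\|.
\]
Now take the infimum. For maximality, let $T$ be the identity functor and use Lemma~\ref{lem:bures}. In finite dimension $T\pi_M$ is a split epimorphism, so precomposition with it preserves distances automatically.
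\end{proof}

\subsection{Metric completion of the finite-dimensional isometries}

Our last theorem starts from the same finite-dimensional data as~\cite{HS19}, while $\Chan$ is taken in the separable or arbitrary sense. By Lemma~\ref{lem:bures}, the restriction of $\EE$ to finite dimension satisfies its hypotheses, so this restriction is the universal example.

\begin{theorem}\label{thm:fdmetric}
Let $\catD$ be a metric category with hiding, metric quotients and complete hom-sets. Let $F_0$ be a short colax functor from the finite-dimensional isometries to $\catD$. Suppose that, for each Hilbert space $H$, the diagram of objects $F_0K$ over the finite-dimensional subspaces $K\subseteq H$ has a stable metric colimit.

Then $F_0$ extends to a short interpretation $\Chan\to\catD$ that sends each $\EE H$, with its cocone, to this colimit. The extension is unique up to a unique compatible isomorphism.
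\end{theorem}

\begin{proof}
Let $FH$ be the colimit, with $FH=F_0H$ in finite dimension. Isometries preserve finite-dimensional subspaces, so $F$ is a functor. On a finite-dimensional subspace, any two isometries take values in a common finite-dimensional subspace. Since the colimits are metric, $F$ is short.

We claim that $FH$ is also the colimit over any directed family $\cK$ of finite-dimensional subspaces with dense union. Let $f_K\colon F_0K\to X$ be a cocone over $\cK$, and let $S$ be finite-dimensional. For an isometry $V\colon S\to H$ with range in some $K\in\cK$, put $f_V=f_K\circ F_0V$. The assignment $V\mapsto f_V$ is well defined and short, because $\cK$ is directed. Such $V$ are norm-dense among all isometries $S\to H$: project onto a large $K$ and take the polar part. By completeness, the assignment extends to all isometries $S\to H$. By continuity, $f_{Vj}=f_V\circ F_0j$ for every isometry $j$ into $S$. We obtain a cocone over all finite-dimensional subspaces, and so a morphism $FH\to X$ extending the $f_K$. It is unique by density and the shortness of $F$. This proves the claim.

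Apply the claim to the subspaces $K\otimes K'$ of $H\otimes H'$. With stability, it extends the monoidal structure of $F_0$ to isomorphisms $FH\otimes FH'\cong F(H\otimes H')$. The subspaces $K\oplus K'$ of $H\oplus H'$ extend $\psi$ in the same way. Naturality, coherence, (C1) and (C2) hold because they hold for $F_0$, and tensor products of the colimit cocones are jointly epic.

Let $(p_i)$ be mutually orthogonal projections with sum $p$. Apply the claim to the family of finite-dimensional subspaces contained in $\ker p+\sum_{i\in I_0}p_iH$ for some finite $I_0$. On each of them, $1-2p$ agrees with a finite product of the $1-2p_i$. Hence $F$ is completely additive. Theorems~\ref{thm:main} and~\ref{thm:bures} now give a short interpretation $\Fh$.

If $T$ is another such extension, the colimits give a unique natural isomorphism $F\cong T\EE$ extending the given one in finite dimension. It is monoidal by stability, and it extends uniquely to $\Fh\cong T$ by Theorem~\ref{thm:main}(iii).
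\end{proof}

\section{Context}\label{sec:context}

\subsection*{Finite-dimensional completions}
The closest work is that of Huot and Staton, first for matrix algebras~\cite{HS18} and then for finite-dimensional C*-algebras~\cite{HS19}. The colax treatment of measurement and the definition of $\Fh$ through dilations are theirs. Heunen and Kaarsgaard~\cite{HK22} turned such completions into programming constructs. Andr\'es-Mart\'inez, Heunen and Kaarsgaard~\cite{AHK22} extended them to trace-nonincreasing maps, still in finite dimension, and obtained classical data by splitting measurement idempotents. Quotients take over the role of that splitting here. They are more general, since a von Neumann algebra need not be the range of a normal conditional expectation on $B(H)$.

\subsection*{Infinite dimensions}
The $\mathrm{CP}^\infty$ construction of Coecke and Heunen~\cite{CH16} recovers the channels between algebras $B(H)$. Allen and Verdon~\cite{AV23} recover all normal channels, but their input is the 2-category of von Neumann algebras and bimodules. Our input consists of Hilbert spaces alone, and the algebras are an output.

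Rennela, Staton and Furber~\cite{RSF17} proved that matrix algebras are dense among W*-algebras and completely positive maps. That result takes complete positivity as given, and it leaves tensor products to further work. Paschke dilations~\cite{WW17} give a universal property to the dilation of one map, rather than to the category. We know of no earlier characterisation of all normal channels as a free completion of pure quantum theory. The view of a subsystem as a quotient by unobservable operations appears in Chiribella's work~\cite{Chi18}.

\subsection*{Metrics}
The Bures distance for channels, and its equivalence with the completely bounded norm, are due to~\cite{KSW08}. Related distances have been studied as extremal extensions from pure states~\cite{GT20} and through dilations~\cite{HL21}. Dahlqvist and Neves~\cite{DN22} enrich finite-dimensional channels in metric spaces using the diamond norm. Section~\ref{sec:metric} adds the enriched universal property, which singles out $\beta$. We do not give a universal property for the diamond norm itself.

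\subsection*{Overall summary}
Section~\ref{sec:stab} showed that measurement, hiding and complete additivity force the bicommutant theorem on every model. Section~\ref{sec:chan} deduced that von Neumann algebras and normal channels are the completion of isometries with hiding and quotients, and determined exactly which models extend. Section~\ref{sec:metric} identified the canonical metric and used it to generate the whole theory from finite dimension.

\begin{thebibliography}{99}

\bibitem{AV23} R.~Allen and D.~Verdon, ``$\mathrm{CP}^\infty$ and beyond: 2-categorical dilation theory,'' arXiv:2310.15776.

\bibitem{AHK22} P.~Andr\'es-Mart\'inez, C.~Heunen and R.~Kaarsgaard, ``Universal properties of partial quantum maps,'' in \emph{Proc. QPL 2022}, arXiv:2206.04814.

\bibitem{BCCKS14} D.~W. Berry, A.~M. Childs, R.~Cleve, R.~Kothari and R.~D. Somma, ``Exponential improvement in precision for simulating sparse Hamiltonians,'' in \emph{Proc. STOC 2014}.

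\bibitem{CW12} A.~M. Childs and N.~Wiebe, ``Hamiltonian simulation using linear combinations of unitary operations,'' \emph{Quantum Inf. Comput.}, vol.~12, 2012.

\bibitem{Chi18} G.~Chiribella, ``Agents, subsystems, and the conservation of information,'' \emph{Entropy}, vol.~20, 2018.

\bibitem{CH16} B.~Coecke and C.~Heunen, ``Pictures of complete positivity in arbitrary dimension,'' \emph{Inf. Comput.}, vol.~250, 2016, arXiv:1110.3055.

\bibitem{DN22} F.~Dahlqvist and R.~Neves, ``The syntactic side of autonomous categories enriched over generalised metric spaces,'' arXiv:2208.14356.

\bibitem{Day72} B.~Day, ``A reflection theorem for closed categories,'' \emph{J. Pure Appl. Algebra}, vol.~2, 1972.

\bibitem{GT20} G.~Gour and M.~Tomamichel, ``Optimal extensions of resource measures and their applications,'' \emph{Phys. Rev. A}, vol.~102, 2020.

\bibitem{Haa75} U.~Haagerup, ``The standard form of von Neumann algebras,'' \emph{Math. Scand.}, vol.~37, 1975.

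\bibitem{HK22} C.~Heunen and R.~Kaarsgaard, ``Quantum information effects,'' in \emph{Proc. POPL 2022}.

\bibitem{HL21} N.~G. Houghton-Larsen, ``A mathematical framework for causally structured dilations and its relation to quantum self-testing,'' arXiv:2103.02302.

\bibitem{HS18} M.~Huot and S.~Staton, ``Universal properties in quantum theory,'' in \emph{Proc. QPL 2018}, arXiv:1901.10117.

\bibitem{HS19} M.~Huot and S.~Staton, ``Quantum channels as a categorical completion,'' in \emph{Proc. LICS 2019}, arXiv:1904.09600.

\bibitem{Kad56} R.~V. Kadison, ``Operator algebras with a faithful weakly-closed representation,'' \emph{Ann. of Math.}, vol.~64, 1956.

\bibitem{KSW08} D.~Kretschmann, D.~Schlingemann and R.~F. Werner, ``A continuity theorem for Stinespring's dilation,'' \emph{J. Funct. Anal.}, vol.~255, 2008.

\bibitem{Ped72} G.~K. Pedersen, ``Operator algebras with weakly closed abelian subalgebras,'' \emph{Bull. London Math. Soc.}, vol.~4, 1972.

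\bibitem{RSF17} M.~Rennela, S.~Staton and R.~Furber, ``Infinite-dimensionality in quantum foundations: W*-algebras as presheaves over matrix algebras,'' in \emph{Proc. QPL 2016}, arXiv:1701.00662.

\bibitem{Sti55} W.~F. Stinespring, ``Positive functions on C*-algebras,'' \emph{Proc. Amer. Math. Soc.}, vol.~6, 1955.

\bibitem{Tak79} M.~Takesaki, \emph{Theory of Operator Algebras I}. Springer, 1979.

\bibitem{WW17} A.~Westerbaan and B.~Westerbaan, ``Paschke dilations,'' in \emph{Proc. QPL 2016}.

\end{thebibliography}
\end{document}
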